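\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}

\def\F{\mathbb{F}}
\def\Fp{\mathbb{F}_p}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\HH{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}

\begin{document}
\title{Singular matrices with restricted entries and rich hyperplanes over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a set of $N$ elements in a field of characteristic $p$.
We prove that, for fixed $n$, the proportion of $n\times n$ matrices with entries in $A$ that are singular is $O(N^{-(n-1)}\log^C N+1/p)$.
The exponent $n-1$ is best possible.

Over $\Fp$ we deduce that this proportion is asymptotic to $1/p$ for every set of size at least $p^{1/(n-1)}$ times a power of $\log p$, a threshold that is optimal up to the logarithm.
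The proof also gives a Szemer\'edi--Trotter bound for Cartesian products and non-degenerate hyperplanes in every dimension and every characteristic.
\end{abstract}

\section{Introduction}\label{sec:intro}
Throughout the paper, $\F$ is a field and $p$ is its characteristic, with $p=\infty$ and $1/p=0$ in characteristic zero.
Our statements cover all fields, but our interest is in positive characteristic, where the cell decompositions of real incidence geometry are not available.
The integer $N\geq 2$ is the size of the sets from which entries and coordinates are taken.
Both $X\ll Y$ and $X=O(Y)$ mean that $|X|\leq CY$, and $X\lesssim Y$ means that $X\ll Y\log^C N$.
Here and below, $C$ depends only on the dimensions involved, and not on the field or the sets.

We ask how many of the $n\times n$ matrices with entries in a given set of size $N$ can be singular, when $n$ is fixed and $N$ is large.
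It is convenient to count proportions, and to let each entry have its own set.

\begin{definition*}
An \emph{$N$-grid} in $\F^d$ is a product $A_1\times\cdots\times A_d$ of sets of size $N$.
A random matrix is \emph{$N$-random} if its entries are independent and each is uniformly distributed on some $N$-element subset of $\F$.
\end{definition*}

By the Schwartz--Zippel lemma, an $N$-random $n\times n$ matrix is singular with probability at most $n/N$.
Two examples limit how far this can be improved.
If the entries range over $\Fp$, the probability is about $1/p$.
If they range over a geometric progression $\{1,g,\ldots,g^{N-1}\}$ with $N$ distinct terms, we can take the first row from the lower half of the progression, and multiply it by any $g^s$ with $0\leq s\leq N/2$ to get the second row.
The probability is then at least $2^{-n-1}N^{-(n-1)}$.

In characteristic zero, Katznelson \cite{K} showed that the integers in $[-N,N]$ give a probability of order $N^{-n}\log N$.
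Shkredov and Shparlinski \cite{SS} took up the problem for arbitrary real sets, and improved the trivial bound by a power of $N$.
Manning, Ostafe, and Shparlinski \cite{MaOS} treated subsets of multiplicative groups of finite rank.
There is also a large literature on the opposite regime, in which the distribution is fixed and $n$ grows; see for instance \cite{BVW,KK}.

Over finite fields, Ahmadi and Shparlinski \cite{AS} counted matrices with entries in an interval, and Mohammadi, Ostafe, and Shparlinski \cite{MoOS} allowed the values of polynomials on an interval.
Vinh \cite{V1,V2} studied determinants and singular matrices for large sets in $\F_q$.
Because of subfields, no asymptotic formula valid for all $q$ can reach sets of size $q^{1/2}$.
For small subsets of prime fields, Koh, Pham, Shen, and Vinh \cite{KPSV} gave lower bounds on the number of distinct determinants.

For $n=3$, dividing each row by its first entry reduces our question to counting collinear triples in a planar grid.
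Over $\R$ this was done by Elekes and Ruzsa \cite{ER}, using the Szemer\'edi--Trotter theorem \cite{ST}.
Lewko \cite{L}, and independently Miao and Xie \cite{MX}, recently extended that theorem to positive characteristic, which takes care of $n=3$ there too.
To our knowledge, the correct exponent in positive characteristic was not known for any $n\geq 4$.
We determine it for all $n$, and for rectangular matrices as well.

\begin{theorem}\label{thm:main}
Let $2\leq m\leq n$, and let $M$ be an $N$-random $m\times n$ matrix over $\F$.
Then
\[\PP(\operatorname{rank}M<m)\ll \frac{\log^C N}{N^{n-1}}+\frac{1}{p^{\,n-m+1}}.\]
\end{theorem}

In particular, a set of size $N\leq p^{1/(n-1)}$ gives $\lesssim N^{n^2-n+1}$ singular $n\times n$ matrices.
The two examples above show that neither exponent in the theorem can be improved.

\paragraph{Consequences.}
Over a prime field, the upper bound can be turned into an asymptotic formula.

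\begin{theorem}\label{thm:asymptotic}
Let $n\geq 2$, and let $M$ be an $N$-random $n\times n$ matrix over $\Fp$.
Then
\[\PP(\det M=0)=\frac1p+O\left(\frac1{p^2}+\frac{\log^C N}{N^{n-1}}\right).\]
\end{theorem}

Thus there are $(1+o(1))|A|^{n^2}/p$ singular matrices for \emph{every} set $A\subset\Fp$ whose size exceeds $p^{1/(n-1)}$ by a suitable power of $\log p$.
Geometric progressions show that this fails for sizes $o(p^{1/(n-1)})$.

The geometric statement behind these results concerns hyperplanes.
Call a hyperplane $H$ \emph{non-degenerate} for a finite set $P$ if it meets $P$ and no proper subflat of $H$ contains more than half of $H\cap P$.
Elekes and T\'oth \cite{ET} bounded the number of sufficiently non-degenerate hyperplanes with at least $k$ points of $P\subset\R^d$ by
\[O\left(\frac{|P|^d}{k^{d+1}}+\frac{|P|^{d-1}}{k^{d-1}}\right).\]
The second term dominates when $k>|P|^{1/2}$, so even over $\R$ this bound does not give Theorem \ref{thm:main}.
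For grids, we remove that term over any field, at the cost of a logarithmic factor.
We state the result in terms of the number $\I(G,\HH)$ of incidences between a point set $G$ and a set of hyperplanes $\HH$.

\begin{theorem}\label{thm:incidences}
Let $G\subset\F^d$ be an $N$-grid, and let $\HH$ be a set of hyperplanes that are non-degenerate for $G$.
Then
\[\I(G,\HH)\ll (|G||\HH|)^{\frac{d}{d+1}}\log^C N+\frac{|G||\HH|}{p}.\]
\end{theorem}

For $d=3$ this may be compared with the point-plane bound of Rudnev \cite{R}, which applies to general point sets and has a different non-degeneracy hypothesis.
We also extend the bound on collinear triples to all dimensions.

\begin{theorem}\label{thm:tuples}
An $N$-grid in $\F^d$ has $O(N^{d^2}\log^C N+N^{d^2+d}/p)$ affinely dependent $(d+1)$-tuples.
\end{theorem}

Every grid has at least $N^{d^2}$ such tuples, namely those whose points share their first coordinate.

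The only incidence theorem we use is the planar one of \cite{L}.
For hyperplanes with few points we project to the plane, as in \cite{ET}, and the reduction to non-degenerate flats goes back to Beck \cite{B}.
For hyperplanes with many points we use induction on the dimension, applying the planar theorem to the values of a linear form in $d-1$ coordinates together with the last coordinate.
Inductions of this kind, with one incidence bound for each new coordinate, were used for distances and dot products by Pham, Vinh, and de Zeeuw \cite{PVZ}.
In our setting the inductive step fails when the slices of a hyperplane are degenerate, and the factor $1/N$ that it should supply is recovered by Lemma \ref{lem:codim}.

\section{Flats spanned by Cartesian products}\label{sec:flats}

We need the following form of the Szemer\'edi--Trotter theorem \cite[Theorem 1]{L}.

\begin{theorem}[Lewko]\label{thm:lewko}
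For finite sets $P$ of points and $\mathcal L$ of lines in $\F^2$ we have
\[\I(P,\mathcal L)\leq 3(|P||\mathcal L|)^{2/3}+|P|+|\mathcal L|+\frac{2|P||\mathcal L|}{p}.\]
\end{theorem}

It follows that for $k\geq\max\{2,8|P|/p\}$, the number of lines with at least $k$ points of $P$ is
\begin{equation}\label{eq:richlines}
O\left(|P|^2/k^3+|P|/k\right).
\end{equation}
The same holds in a projective space of any dimension, as we can pass to the algebraic closure and project generically to an affine plane.

We first derive a weighted version.
Given non-negative weights $w(q)$ on finitely many points, let $w(S)$ be the total weight in a set $S$.
For a line $\ell$, let $w^*(\ell)$ be the weight that remains on $\ell$ after a heaviest point is removed.

\begin{lemma}\label{lem:weighted}
Suppose that the points of a projective space over $\F$ have total weight $s\leq 1$, and that every non-zero weight is at least $N^{-d}$.
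Set $\gamma=\sum_q w(q)^2$.
If $\rho>0$ and $\rho\geq 32/p$, then the number of lines with $w^*(\ell)\geq\rho$ is $\lesssim \gamma/\rho^3+s/\rho$.
\end{lemma}
\begin{proof}
Split the points of non-zero weight into $J\ll\log N$ classes $P_\beta=\{q:\beta/2<w(q)\leq\beta\}$, where $\beta$ is a power of two.
Let $\ell$ be one of the lines, and $q_0$ a heaviest point on it.
The numbers $\frac{\rho}{2}(w(P_\beta)+1/J)$ have sum at most $\rho$, so for some $\beta$ we have
\[w\big((\ell\cap P_\beta)\setminus\{q_0\}\big)\geq \frac{\rho}{2}\left(w(P_\beta)+\frac1J\right).\]
Write the right-hand side as $\beta k_\beta$.
Then $\ell$ contains at least $k_\beta$ points of $P_\beta$, and we have $k_\beta\geq\rho|P_\beta|/4\geq 8|P_\beta|/p$ and $k_\beta\geq\rho/(2J\beta)$.

If $k_\beta\geq 2$, then by \eqref{eq:richlines} the number of lines belonging to this $\beta$ is
\[\ll J^3\frac{|P_\beta|^2\beta^3}{\rho^3}+J\frac{|P_\beta|\beta}{\rho}\lesssim\frac{\gamma}{\rho^3}+\frac{s}{\rho},\]
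since $|P_\beta|\beta\leq 2s$ and $|P_\beta|\beta^2\leq4\gamma$.
If $k_\beta<2$, then $\beta>\rho/(4J)$, so $q_0$ and another point of $\ell$ both have weight greater than $\rho/(8J)$.
The number of points of such weight is at most $8J/\rho$, and also at most $64J^2\gamma/\rho^2$.
They therefore span $\lesssim\gamma/\rho^3$ lines.
\end{proof}

Let $X$ be a non-empty finite set in an affine space, with uniform measure $\mu(S)=|S\cap X|/|X|$.
We take independent uniformly random points $x_1,x_2,\ldots$ of $X$, and let $V_j$ be the affine hull of $x_1,\ldots,x_j$.
We write $\E[Z;\mathcal A]$ for the expectation of $Z$ times the indicator of the event $\mathcal A$.
All our theorems follow from the next estimate.

\begin{proposition}\label{prop:main}
Let $K_1=128$ and $K_d=4^{2d+2}K_{d-1}$.
For every $N$-grid $G\subset\F^d$ we have
\[\E\big[\mu(V_d);\ \mu(V_d)\geq K_d/p\big]\lesssim N^{-d}.\]
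\end{proposition}

A non-empty finite subset $S$ of a flat $V$ is \emph{$\eta$-spread in $V$} if every proper subflat of $V$ contains at most $\eta|S|$ points of $S$.
If $S\subset X$ is $\frac12$-spread in a flat $V$ of dimension $e$, then choosing the points one at a time gives
\begin{equation}\label{eq:span}
\PP(V_{e+1}=V)\geq 2^{-e}\mu(S)^{e+1}.
\end{equation}

Given an $N$-grid $G\subset\F^d$, we call a flat $U$ \emph{balanced} if $U\cap G$ is $\frac14$-spread in $U$.
In particular, every point of $G$ is balanced.
A flat $V$ that meets $G$ and is not balanced has a proper subflat with more than a quarter of its points.
Repeating this, we find a balanced flat $U\subset V$ with $\mu(U)\geq 4^{-d}\mu(V)$.
We fix one such $U$ for each $V$ that meets $G$, and call it the \emph{core} of $V$.
Note also that a flat of codimension $c$ has measure at most $N^{-c}$, because it projects injectively to some $d-c$ coordinates.

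The proof of Proposition \ref{prop:main} uses three lemmas.
The first lets us pass to balanced flats.

\begin{lemma}\label{lem:core}
Let $G\subset\F^d$ be an $N$-grid, let $1\leq j\leq d$, and let $\rho\geq0$.
Then
\[\E\big[\mu(V_j);\ \mu(V_j)\geq\rho\big]\ll\sum_U\mu(U)^{\dim U+2},\]
where the sum is over the balanced flats $U$ with $\dim U\leq j-1$ and $\mu(U)\geq4^{-d}\rho$.
\end{lemma}
\begin{proof}
It suffices to show that a given flat $U$ of dimension $e$ is the core of $V_j$ with probability $O(\mu(U)^{e+1})$.
If $U$ is the core, then some $j-1-e$ of the points $x_i$ span $V_j$ together with $U$.
There are $O(1)$ choices for their indices.
These points determine the flat, which must have measure at most $4^d\mu(U)$, and the other $e+1$ points must lie in it.
\end{proof}

The second lemma adapts the projection argument of \cite{ET}, and holds for any point set.

\begin{lemma}\label{lem:projection}
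Let $X$ be a non-empty set of at most $N^d$ points in an affine space over $\F$.
For $1\leq j\leq d$ and $\theta>0$, set $\Phi_j=\E[\mu(V_j);\ \mu(V_j)\leq\theta]$.
Then
\begin{equation}\label{eq:step}
\E\big[\mu(V_{j+1});\ 128/p\leq\mu(V_{j+1})\leq\theta\big]\lesssim\Phi_j+\theta^2
\end{equation}
and
\begin{equation}\label{eq:light}
\Phi_j\lesssim \frac1{|X|}+\theta^2+\frac1p.
\end{equation}
\end{lemma}
\begin{proof}
Since $\Phi_1\leq1/|X|$, the bound \eqref{eq:light} follows from \eqref{eq:step} by induction on $j$.

To prove \eqref{eq:step}, let $Z=V_{j-1}$, which is empty and has dimension $-1$ if $j=1$.
If $\dim V_{j+1}\leq\dim Z+1$, then $V_{j+1}$ is spanned by $Z$ and one of $x_j,x_{j+1}$, so this case contributes at most $2\Phi_j$.
If $\mu(V_{j+1})\leq2\mu(Z)$, then $\mu(V_{j+1})\leq2\mu(V_j)$, so this case also contributes at most $2\Phi_j$.

For the remaining case we condition on $x_1,\ldots,x_{j-1}$.
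The flats through $Z$ of dimensions $\dim Z+1$ and $\dim Z+2$ can be viewed as points and lines of a projective space.
Give such a point $q$ the weight $w(q)=\mu(q\setminus Z)$ if $\mu(q)\leq\theta$, and weight zero otherwise.
The total weight is at most $1$.
Since $\mu(q\setminus Z)$ is the conditional probability that $V_j=q$, the sum $\gamma=\sum_q w(q)^2$ satisfies $\E\gamma\leq\Phi_j$.

The remaining values of $V_{j+1}$ are lines $\ell$ with $128/p\leq\mu(\ell)\leq\theta$ and $w(\ell)=\mu(\ell)-\mu(Z)\geq\mu(\ell)/2$.
Let $q_\ell$ be a heaviest point of $\ell$.
If $V_{j+1}=\ell$, then $x_j$ and $x_{j+1}$ lie in $\ell\setminus Z$ and are not both in $q_\ell$, which has conditional probability at most $2w(\ell)w^*(\ell)$.
So the conditional contribution of these lines is at most
\[4\sum_\ell w(\ell)^2w^*(\ell).\]
The lines with $w^*(\ell)\leq w(q_\ell)$ give at most
\[16\sum_q w(q)^2\sum_{\ell\ni q}w(\ell\setminus\{q\})\leq16\gamma.\]
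The other lines satisfy $32/p\leq w(\ell)/2\leq w^*(\ell)\leq\theta$.
We split them into $O(\log N)$ dyadic ranges of $w^*(\ell)$, and Lemma \ref{lem:weighted} shows that each range gives $\lesssim\gamma+\theta^2$.
Taking the expectation proves \eqref{eq:step}.
\end{proof}

The third lemma deals with flats of codimension at least two.
Its second part shows that those with $\gg N$ points contribute less than the rest by a factor of $N$.

\begin{lemma}\label{lem:codim}
Suppose that Proposition \ref{prop:main} holds in all dimensions less than $d$.
Let $G\subset\F^d$ be an $N$-grid, and let $0\leq e\leq d-2$.
\begin{itemize}
\item[(a)] Summing over all balanced flats $U$ of dimension $e$, we have
\[\sum_U\mu(U)^{e+2}\lesssim N^{-d}+N^{-2}p^{-1}+p^{-2}.\]
\item[(b)] Let $k>0$. Summing only over those with $|U\cap G|\geq k$ and $\mu(U)\geq K_{d-1}/p$, we have
\[\sum_U\mu(U)^{e+2}\lesssim N^{-d}\left(\frac1k+\frac1N\right).\]
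\end{itemize}
\end{lemma}
\begin{proof}
For $e=0$, the sum in (a) equals $N^{-d}$, and the sum in (b) is empty unless $k\leq1$.
So let $e\geq1$, and set $c=d-e\geq2$.
Every $U$ projects injectively to some $e+1$ coordinates.
By symmetry, it is enough to sum over the $U$ on which the projection $\pi$ to the first $e+1$ coordinates is injective.
Write $G=G'\times G''$ with $G'\subset\F^{e+1}$, and let $\mu'$ be the uniform measure on $G'$.

Fix a hyperplane $Y\subset\F^{e+1}$ that occurs as $\pi(U)$.
The set $\pi(U\cap G)$ is $\frac14$-spread in $Y$, so we can choose a largest subset $T_Y$ of $Y\cap G'$ that is $\frac12$-spread in $Y$.
We claim that for every balanced $U$ of dimension $e$ with $\pi(U)=Y$, at least half of $\pi(U\cap G)$ lies in $T_Y$.
Otherwise $\pi(U\cap G)\setminus T_Y$ would be $\frac12$-spread in $Y$.
A disjoint union of two $\frac12$-spread sets is $\frac12$-spread, so this would contradict the choice of $T_Y$.

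Let $X=T_Y\times G''$, with uniform measure $\nu$.
By the claim, $U\cap X$ is $\frac12$-spread in $U$, and $\mu(U)\leq2\mu'(T_Y)\nu(U)$.
Since $\pi$ is injective on $U$, we have $\nu(U)\leq N^{-(c-1)}$.
Applying \eqref{eq:span} and \eqref{eq:light} to $X$, with $j=e+1$ and $\theta=N^{-(c-1)}$, we get
\begin{equation}\label{eq:overY}
\sum_{U:\,\pi(U)=Y}\mu(U)^{e+2}\lesssim\mu'(T_Y)^{e+2}\left(\frac{N^{-(c-1)}}{|T_Y|}+N^{-(2c-2)}+\frac1p\right).
\end{equation}
To sum over $Y$, we apply \eqref{eq:span} to the subsets $T_Y$ of $G'$, together with Proposition \ref{prop:main} in dimension $e+1<d$.
This gives
\begin{equation}\label{eq:sumY}
\sum_Y\mu'(T_Y)^{e+1}\ll1,\qquad
\sum_{Y:\,\mu'(Y)\geq K_{d-1}/p}\mu'(T_Y)^{e+2}\lesssim N^{-(e+1)}.
\end{equation}

For (a), these two bounds imply $\sum_Y\mu'(T_Y)^{e+2}\lesssim N^{-(e+1)}+1/p$.
Since $\mu'(T_Y)/|T_Y|=N^{-(e+1)}$, the sum of \eqref{eq:overY} over $Y$ is
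\[\lesssim N^{-d}+\left(N^{-(e+1)}+\frac1p\right)\left(N^{-(2c-2)}+\frac1p\right).\]
This proves (a), because $e\geq1$ and $c\geq2$.

For (b), we may assume that the sum is not empty, so that $1/p\leq\mu(U)\leq N^{-c}$ for some $U$.
Every $Y$ that occurs has $|T_Y|\geq k/2$ and $\mu'(Y)\geq\mu(U)\geq K_{d-1}/p$.
By \eqref{eq:overY} and \eqref{eq:sumY}, the sum is $\lesssim N^{-(e+1)}(N^{-(c-1)}/k+N^{-c})$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We use induction on $d$.
For $d=1$ we have $\mu(V_1)=1/N$.
Let $d\geq2$, and set
\[\theta=\min\{N^{-d/2},N^{-(d-2)}\}.\]

First consider the range $K_d/p\leq\mu(V_d)\leq\theta$, which is empty unless $1/p\leq\theta$.
By \eqref{eq:step}, Lemma \ref{lem:core} with $\rho=0$, and Lemma \ref{lem:codim}(a), its contribution is
\[\lesssim\E\,\mu(V_{d-1})+\theta^2\lesssim N^{-d}+N^{-2}\theta+\theta^2\ll N^{-d}.\]

By Lemma \ref{lem:core}, it remains to bound $\sum\mu(U)^{\dim U+2}$ over the balanced flats with $\dim U\leq d-1$ and
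\begin{equation}\label{eq:rich}
\mu(U)\geq4^{-d}\max\{\theta,K_d/p\}.
\end{equation}
Those of codimension at least two contribute $\lesssim N^{-d}$, by Lemma \ref{lem:codim}(b) with $k=1$.
So we must show that $\sum_H\mu(H)^{d+1}\lesssim N^{-d}$, where $H$ runs over the balanced hyperplanes satisfying \eqref{eq:rich}.

Write $G=G'\times A$ with $G'\subset\F^{d-1}$, and let $\mu'$ be the uniform measure on $G'$.
The $N$ hyperplanes $\F^{d-1}\times\{t\}$ with $t\in A$ contribute at most $N^{-d}$.
For any other $H$, each slice $H_t=\{x\in\F^{d-1}:(x,t)\in H\}$ is a hyperplane in $\F^{d-1}$, and
\begin{equation}\label{eq:slices}
\mu(H)=\frac1N\sum_{t\in A}\mu'(H_t).
\end{equation}
Call a slice \emph{heavy} if $\mu'(H_t)\geq\mu(H)/4$.
The heavy slices make up at least three quarters of the sum \eqref{eq:slices}.
We say that $H$ is of the first type if its heavy slices that are balanced for $G'$ make up at least half of that sum.
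Otherwise $H$ is of the second type, and its heavy unbalanced slices make up at least a quarter.

\emph{Hyperplanes of the first type.}
We may restrict to one of $O(\log N)$ ranges $\rho\leq\mu(H)<2\rho$, where $\rho\leq1/N$ and $\rho/4\geq K_{d-1}/p$.
Choose one vector $u$ in each proportionality class of non-zero vectors in $\F^{d-1}$.
Then each $H$ has a unique equation $u\cdot x=at+b$.

Fix $u$, and let $\mathcal Y_u$ be the set of balanced hyperplanes $Y=\{x:u\cdot x=y\}$ in $\F^{d-1}$ with $\mu'(Y)\geq\rho/4$.
For each such $Y$ and each $t\in A$, give the point $(t,y)\in\F^2$ the weight $\mu'(Y)/N$.
In the notation of Lemma \ref{lem:weighted}, we have
\[s=\sum_{Y\in\mathcal Y_u}\mu'(Y)\leq1,\qquad\gamma=\frac1N\sum_{Y\in\mathcal Y_u}\mu'(Y)^2.\]
The hyperplane $H$ corresponds to the line $y=at+b$, which has weight at least $\mu(H)/2$.
Each point of this line has weight at most $\mu(H)/4$, since $H$ is balanced.
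Hence the line has $w^*\geq\rho/4$.
By Lemma \ref{lem:weighted}, the hyperplanes with this $u$ contribute
\[\lesssim\rho^{d+1}\left(\frac{\gamma}{\rho^3}+\frac s\rho\right)
=\sum_{Y\in\mathcal Y_u}\left(\frac{\rho^{d-2}\mu'(Y)^2}{N}+\rho^d\mu'(Y)\right)
\ll\frac1N\sum_{Y\in\mathcal Y_u}\mu'(Y)^d,\]
where we used $\rho\leq4\mu'(Y)$ and $\rho\leq1/N$.
The sets $\mathcal Y_u$ are disjoint.
By \eqref{eq:span} and the induction hypothesis, $\sum_u\sum_{Y\in\mathcal Y_u}\mu'(Y)^d\lesssim N^{-(d-1)}$.
So the first type contributes $\lesssim N^{-d}$.

\emph{Hyperplanes of the second type.}
For each heavy unbalanced slice $H_t$, let $U_t$ be its core in $G'$, and set $e_t=\dim U_t$.
Then $0\leq e_t\leq d-3$, so this type only occurs when $d\geq3$.
We have $\mu'(U_t)\geq4^{-d-1}\mu(H)$ and $\frac1N\sum_t\mu'(U_t)\gg\mu(H)$.
Therefore
\begin{equation}\label{eq:second}
\mu(H)^{d+1}\ll\frac1N\sum_t\mu'(U_t)^{e_t+2}\mu(H)^{d-1-e_t}.
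\end{equation}

Now fix $t\in A$ and a flat $U\subset\F^{d-1}$ of dimension $e$.
If $H$ is a balanced hyperplane containing $U\times\{t\}$, then this flat and $d-1-e$ random points of $G$ span $H$ with probability at least $(3\mu(H)/4)^{d-1-e}$.
These events are disjoint for different $H$, so the sum of $\mu(H)^{d-1-e}$ over such $H$ is $O(1)$.
Summing \eqref{eq:second} over $H$, and using that $t$ takes $N$ values, we obtain
\[\sum_H\mu(H)^{d+1}\ll\sum_U\mu'(U)^{\dim U+2}.\]
Here $U$ runs over the balanced flats of codimension at least two in $\F^{d-1}$ with
\[\mu'(U)\geq4^{-2d-1}\max\{\theta,K_d/p\}.\]
Each of these flats has $\mu'(U)\geq K_{d-1}/p$ and $|U\cap G'|\gg\theta N^{d-1}$.
For $d\geq4$ the latter says that $|U\cap G'|\gg N$.
For $d=3$ the flat $U$ is a point and $\theta N^{d-1}=N^{1/2}$, so $N\ll1$ and again $|U\cap G'|\gg N$.
Lemma \ref{lem:codim}(b) in dimension $d-1$ now bounds the sum by $\lesssim N^{-(d-1)}\cdot N^{-1}$.
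This completes the induction.
\end{proof}

To reach matrices, we pass from affine hulls to linear spans.

\begin{lemma}\label{lem:linear}
Let $m\geq2$, and let $z_1,\ldots,z_m$ be the rows of an $N$-random $m\times m$ matrix.
Let $W$ be the linear span of $z_1,\ldots,z_{m-1}$, and set $\rho=\PP(z_m\in W\mid W)$.
There is a constant $K\geq2$, depending only on $m$, such that
\[\E[\rho;\ \rho\geq K/p]\lesssim N^{-(m-1)}.\]
\end{lemma}
\begin{proof}
We may assume that $\F$ is infinite.
Let $\rho_j$ be the probability that $z_m\in W$, conditioned on $W$ and on the $j$-th entry of $z_m$.
Given $W$, the probability that both $z_m\in W$ and $\rho_j<\rho/(2m)$ is at most $\rho/(2m)$.
Hence
\[\E[\rho;\ \rho\geq K/p]\leq2\,\PP\left(z_m\in W,\text{ and }\rho_j\geq\frac{K}{2mp}\text{ for all }j\right).\]
The probability that every column contains a zero is at most $(m/N)^m$.
So it suffices to fix $j$, condition on a $j$-th column with no zero entry, and show that $\E[\rho_j;\ \rho_j\geq K/(2mp)]\lesssim N^{-(m-1)}$.

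Divide each $z_i$ by its $j$-th entry and delete that entry.
This gives independent points $y_i\in\F^{m-1}$, each uniform on an $N$-grid.
We have $z_m\in W$ if and only if $y_m$ lies in the affine hull $V$ of $y_1,\ldots,y_{m-1}$.
The $m$ grids are contained in a single $mN$-grid, with uniform measure $\mu$, and the distribution of each $y_i$ is at most $m^{m-1}\mu$.
In particular, $\rho_j\leq m^{m-1}\mu(V)$.
With $K=2m^mK_{m-1}$, the required bound follows from Proposition \ref{prop:main} in dimension $m-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\operatorname{rank}M<m$, then some $m-1$ columns span a subspace $W\subset\F^m$ that contains all the columns.
Fix their indices, and set $r=n-m+1$.
Given $W$, the other $r$ columns lie in $W$ independently, with probabilities $\rho_1,\ldots,\rho_r\leq1/N$.
Their product is at most $\sum_i\rho_i^r$.
By Lemma \ref{lem:linear}, applied to columns instead of rows,
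\[\E\rho_i^r\leq(K/p)^r+N^{-(r-1)}\,\E[\rho_i;\ \rho_i\geq K/p]\ll p^{-r}+N^{-(n-1)}\log^CN.\]
Summing over $i$ and over the choices of indices gives the theorem.
\end{proof}

\section{Consequences for matrices and incidences}\label{sec:conseqs}

For the asymptotic formula, we control the hyperplanes of nearly average measure by a second moment in the projective plane.
This device is familiar from asymptotic counts of collinear triples and quadruples; see \cite{MPRRS}.

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
For $n=2$ the statement follows from Theorem \ref{thm:main}, since $N\leq p$.
Let $n\geq3$, and set $\varepsilon=p^{-2}+N^{-(n-1)}\log^CN$ with $C$ sufficiently large.
By Theorem \ref{thm:main}, any $N$-random $(n-1)\times n$ matrix has dependent rows with probability $O(\varepsilon)$.

Let $z_1,\ldots,z_n$ be the rows of $M$, and take $W$ and $K$ as in Lemma \ref{lem:linear}.
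For a subspace $H$, set $\rho(H)=\PP(z_n\in H)$.
Define $\delta(H)=\rho(H)-1/p$ if $\rho(H)<K/p$, and $\delta(H)=0$ otherwise.
By the previous paragraph and Lemma \ref{lem:linear},
\begin{equation}\label{eq:reduction}
\PP(\det M=0)=\frac1p+\E[\delta(W);\ \dim W=n-1]+O(\varepsilon).
\end{equation}

We condition on $z_1,\ldots,z_{n-3}$, with span $Z$.
We may assume that $\dim Z=n-3$, as otherwise $\dim W<n-1$.
The subspaces of dimensions $n-2$ and $n-1$ containing $Z$ are the points $q$ and the lines $\ell$ of a projective plane of order $p$.
For $i=1,2,3$, let $w_i(q)=\PP(z_{n-3+i}\in q\setminus Z)$, and set
\[\Gamma=p^{-2}+\rho(Z)+\sum_{i=1}^3\sum_qw_i(q)^2.\]
Each of $\rho(Z)$ and $\sum_qw_i(q)^2$ is at most the conditional probability that $z_1,\ldots,z_{n-3}$ and two independent copies of one of the last three rows are linearly dependent.
Thus $\E[\Gamma;\ \dim Z=n-3]\ll\varepsilon$, and it suffices to bound the conditional expectation in \eqref{eq:reduction} by $O(\Gamma)$.
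We may assume that $\rho(Z)<K/p$, since otherwise $\delta$ vanishes on all the lines.

Let $s_i\leq1$ be the total weight of $w_i$.
The average of $w_i(\ell)$ over all lines is $a_i=s_i(p+1)/(p^2+p+1)\leq1/p$.
Write $w_i(\ell)=a_i+f_i(\ell)$.
Two distinct points lie on exactly one line, so $\sum_\ell w_i(\ell)^2=s_i^2+p\sum_qw_i(q)^2$.
Hence
\[\sum_\ell f_i(\ell)=0,\qquad\sum_\ell f_i(\ell)^2\leq p\Gamma.\]
Since $\rho(\ell)=\rho(Z)+w_3(\ell)$ and $s_3=1-\rho(Z)$, we have $\rho(\ell)-1/p=f_3(\ell)+b$ for a constant $b$ with $|b|\leq\rho(Z)+p^{-3}$.
Using $\rho(Z)\ll1/p$, we get
\[\sum_\ell\big(\rho(\ell)-1/p\big)\ll p^2\Gamma,\qquad\sum_\ell\big(\rho(\ell)-1/p\big)^2\ll p\Gamma.\]
If $\rho(\ell)\geq K/p$, then $0\leq\rho(\ell)-1/p\leq p(\rho(\ell)-1/p)^2$.
Removing these lines therefore changes the first sum by $O(p^2\Gamma)$, and we conclude that
\begin{equation}\label{eq:delta}
\sum_\ell\delta(\ell)\ll p^2\Gamma,\qquad\sum_\ell\delta(\ell)^2\ll p\Gamma,\qquad\max_\ell|\delta(\ell)|\ll1/p.
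\end{equation}

The conditional probability that $W=\ell$ is $w_1(\ell)w_2(\ell)-\sum_{q\in\ell}w_1(q)w_2(q)$.
The subtracted terms have sum at most $(p+1)\Gamma$ over all lines.
So the conditional expectation that we need to bound equals
\[a_1a_2\sum_\ell\delta(\ell)+\sum_\ell\big(a_1f_2(\ell)+a_2f_1(\ell)\big)\delta(\ell)+\sum_\ell f_1(\ell)f_2(\ell)\delta(\ell)+O(\Gamma).\]
The three bounds in \eqref{eq:delta}, in order, together with the Cauchy--Schwarz inequality, show that each of these three terms is $O(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:incidences}]
The hyperplanes with $\mu(H)<K_d/p$ give at most $K_d|G||\HH|/p$ incidences.
For the others, \eqref{eq:span} and Proposition \ref{prop:main} give $\sum_H\mu(H)^{d+1}\lesssim1/|G|$.
By H\"older's inequality, their number of incidences is
\[|G|\sum_H\mu(H)\lesssim|G|\cdot|\HH|^{\frac d{d+1}}|G|^{-\frac1{d+1}}=(|G||\HH|)^{\frac d{d+1}}.\qedhere\]
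\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tuples}]
In an affinely dependent tuple, some point lies in the affine hull of the other $d$.
The proportion of such tuples is thus at most $(d+1)\E\,\mu(V_d)$, which is $O(N^{-d}\log^CN+1/p)$ by Proposition \ref{prop:main}.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:asymptotic} remain true if the entries are independent with arbitrary finitely supported distributions in which every value has probability at most $1/N$.
Indeed, such a distribution is a convex combination of uniform distributions on sets of size $N$, and our bounds do not depend on the sets.

We have not determined the correct power of the logarithm, or the dependence on $n$.
Our argument also does not give the sharp exponent for square matrices of corank two or more, or for a prescribed non-zero determinant.

\end{document}
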